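\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\def\R{{\mathbb R}}
\def\SP{{\mathbb S}^{n-1}}
\def\la{\langle}
\def\ra{\rangle}
\def\Oc{{\mathcal O}}
\def\Hc{{\mathcal H}}
\def\Fc{{\mathcal F}}
\def\Vc{{\mathcal V}}
\def\Dc{{\mathcal D}}
\def\Ac{{\mathcal A}}
\def\one{{\bf 1}}
\def\ep{\epsilon}

\begin{document}

\title[Weyl formula]{Weyl formula for the counting function of non-scattering wave numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For acoustic media in $\R^n$ with contrast $m(x)\sim\pm a(x/|x|)|x|^{-\alpha}$, $a>0$, $\alpha>1$, and far-field operator $F(k)$, we count the incident waves which are not scattered:
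$$N(r)=\sum_{1\le k\le r}\dim\ker F(k).$$
We show that every smooth medium of this type has infinitely many non-scattering wave numbers, no symmetry being assumed. We obtain a lower bound for $N(r)$ which is the exact asymptotics when $|m|$ decreases along the rays from the origin. For $\alpha>n$ this asymptotics is
$N(r)=|C_0|r^n+\zeta(\beta)C_1r^{n-1+\beta}+o(r^{n-1+\beta})$, $\beta=\frac{n-1}{\alpha-1}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, $\alpha>1$, $\la x\ra=(1+|x|^2)^{1/2}$, and let $m(x)=\Oc(\la x\ra^{-\alpha})$ be a real function on $\R^n$. Given $k>0$ and $g\in L^2(\SP)$, the incident wave $v_g(x)=\int_{\SP}e^{ikx\cdot\omega}g(\omega)d\omega$ produces a solution $w$ of $\Delta w+k^2(1+m)w=0$. It is the unique solution in $L^2(\la x\ra^{-\alpha}dx)$ of
\begin{equation}\label{LS}
w=v_g+k^2R_0(k)(mw),\qquad R_0(k)=(-\Delta-k^2-i0)^{-1}
\end{equation}
(see \cite{A}, \cite{K1}, \cite{Y}). Up to a constant factor, the far-field operator is $(F(k)g)(\omega)=\widehat{mw}(k\omega)$. We call $k$ a {\it non-scattering wave number} if $\ker F(k)\neq\{0\}$, that is, if 1 is an eigenvalue of the scattering matrix. The medium is then invisible to some incident wave. Put
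$$N(r)=\sum_{1\le k\le r}\dim\ker F(k)\in[0,\infty].$$

The interior transmission eigenvalues (ITE) were introduced in order to control these numbers \cite{CM}. If $m$ vanishes outside a bounded domain $\Omega$ with connected exterior and $k$ is non-scattering, then $k^2$ is an ITE of $\Omega$. Much is known about the number of ITE with $|k|\le r$. Dimassi and Petkov \cite{DP} bounded it by $Cr^n$, Robbiano \cite{R} found the leading term, and \cite{PV}, \cite{Vo} give the remainder $\Oc(r^{n-1+\ep})$. For the positive ITE, existence is proved in \cite{PS}, \cite{CGH}, and a signed Weyl law in \cite{LV}.

However, an ITE does not in general come from an invisible wave, so these results bound $N(r)$ only from above. For radial media the two notions agree, by separation of variables \cite{CM}. Without symmetry the known results are mostly negative. Corners always scatter \cite{BPS}, more general singularities scatter under a non-degeneracy condition \cite{CV1}, \cite{SS}, and there are smooth potentials without non-scattering energies \cite{GH1}. Finiteness theorems for non-circular domains are given in \cite{VX}, \cite{X}. The survey \cite{CV2} records the radial media as the only known isotropic examples. A Weyl type lower bound for compactly supported contrasts is stated in \cite{MS}; it rests on a reduction to the ITE of a bounded domain, and we do not use it. Vesalainen \cite{Ve} raised the question of the existence of non-scattering energies for non-radial potentials and suggested regarding them as the ITE of $\Omega=\R^n$. His own results concern a class of unbounded domains which does not contain $\R^n$.

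Here we carry out this idea for acoustic media with a power-like tail. We suppose that
\begin{equation}\label{H1}
m\in C^\infty(\R^n),\qquad 1+m>0,\qquad |\partial^\gamma m(x)|\le C_\gamma\la x\ra^{-\alpha-|\gamma|},\ \forall\gamma,
\end{equation}
\begin{equation}\label{H2}
m(x)=\sigma V_\infty(x)+o(|x|^{-\alpha}),\quad |x|\to\infty,\qquad V_\infty(x)=a(x/|x|)|x|^{-\alpha},
\end{equation}
where $\sigma\in\{1,-1\}$ and $0<a\in C^\infty(\SP)$. On compact sets $m$ may change sign, and the medium may trap rays.

We write an oriented line as $\ell=\{p+s\omega:\ s\in\R\}$, $\omega\in\SP$, $p\perp\omega$, and we set $d\ell=dp\,d\omega$ and $XW(\ell)=\int W(p+s\omega)ds$. Let $c_n=(2\pi)^{-n}\omega_n$, where $\omega_n$ is the volume of the unit ball, and let
$$\beta=\frac{n-1}{\alpha-1},\qquad C_0=c_n\int_{\R^n}\bigl((1+m)^{n/2}-1\bigr)dx\quad(\text{if }\alpha>n),$$
$$C_1=(2\pi)^{1-n}\,{\rm meas}\,\{\ell:\ XV_\infty(\ell)>4\pi\}\in(0,\infty).$$
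With $\zeta$ the Riemann zeta function, define
$$\Lambda(r)=\begin{cases}
\sigma C_0r^n+\zeta(\beta)C_1r^{n-1+\beta},&\alpha>n,\\[2pt]
\frac{nc_n}{2(n-1)}\bigl(\int_{\SP}a\,d\omega\bigr)\,r^n\log r,&\alpha=n,\\[2pt]
\zeta(\beta)C_1r^{n-1+\beta},&1<\alpha<n.
\end{cases}$$
Finally, let $e(r)=r^{n-1+\beta}$ for $\alpha\ne n$ and $e(r)=r^n\log r$ for $\alpha=n$.

\begin{thm}
Assume \eqref{H1}, \eqref{H2}. Then $\ker F(k)$ is a finite dimensional subspace of $C^\infty(\SP)$ for every $k>0$, and
\begin{equation}\label{main}
N(r)\ge|\Lambda(r)|-o(e(r)),\qquad r\to\infty.
\end{equation}
In particular, the set of non-scattering wave numbers is unbounded.
\end{thm}

The last assertion holds even when $C_0=0$, since $\zeta(\beta)<0$ for $0<\beta<1$. Thus the existence of infinitely many invisible waves survives every smooth modification of the medium on a compact set. The next theorem shows that both terms in \eqref{main} are sharp.

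\begin{thm}
Assume \eqref{H1}, \eqref{H2}.

{\rm (i)} If $\sigma\,x\cdot\nabla m\le0$ in $\R^n$, then the non-scattering wave numbers have no accumulation point in $(0,\infty)$, and $N(r)=\Lambda(r)+o(e(r))$.

{\rm (ii)} In general, let $0<t_0<\inf(1+m)$. For almost every $t\in(0,t_0)$, the functions $N$, $\Lambda$ of the contrast $m+\sigma t\la x\ra^{-\alpha}$ satisfy
$$N(r)=|\Lambda(r)|+o(e(r))+\Oc(r^n\log^2r).$$
If $\alpha<n$, this means that $N(r)\sim\zeta(\beta)C_1r^{n-1+\beta}$.
\end{thm}

For example, if $n=3$ and $m=(1+x_1^2+2x_2^2+3x_3^2)^{-5/2}$, then
$$N(r)=C_0r^3+\zeta(1/2)C_1r^{5/2}+o(r^{5/2}).$$
No condition on periodic rays is needed for the second term. Our last result concerns compactly supported media, which may have corners. An arbitrarily weak tail creates invisible waves, and their wave numbers approximate the ITE.

\begin{thm}
Let $m$ be real, bounded, compactly supported and continuous almost everywhere. Let $\alpha>n$, $t>0$, $m_t=m+\sigma t\la x\ra^{-\alpha}$ and $\inf(1+m_t)>0$.

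{\rm (i)} For the contrast $m_t$ we have $\liminf_{r\to\infty}r^{-n}N(r)\ge|C_0(m_t)|$.

{\rm (ii)} Suppose that $\sigma m\ge c>0$ in a bounded Lipschitz domain $\Omega$ with connected exterior, and $m=0$ outside $\Omega$. Let $\nu_\Omega(k)$ be the Morse index of the form
\begin{equation}\label{iteform}
\int_\Omega\Bigl(|m|^{-1}|(\Delta+k^2)u|^2+\sigma k^2\,\bar u\,(\Delta+k^2)u\Bigr)dx,\qquad u\in H^2_0(\Omega),
\end{equation}
which is degenerate exactly when $k^2$ is an ITE. Let $0<k_1<k_2$, where $k_1^2,k_2^2$ are not ITE. Then for small $t$ the contrast $m_t$ has at least $|\nu_\Omega(k_2)-\nu_\Omega(k_1)|$ non-scattering wave numbers in $[k_1,k_2]$, counted with multiplicity. For small $t$ it has none there if $[k_1^2,k_2^2]$ contains no ITE.
\end{thm}

The tail is essential in our arguments, and we assert nothing about $t=0$. Under the sole assumptions of Theorem 1 we do not prove that $N(r)$ is finite. We expect that the condition $a>0$ can be replaced by $XV_\infty>0$.

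\smallskip

The proof goes as follows. In Section 2 we identify $\ker F(k)$ with the kernel of a self-adjoint operator in a weighted space. This operator is modelled on the Krein--von Neumann extension (see \cite{AG}). The tail has two effects: it pushes the essential spectrum away from 0, and it forces the density $g$ of a null vector to be smooth. In Section 3 we define an integer $\nu(k)$ which can jump only at non-scattering wave numbers. It plays the role of the spectral flow of the scattering matrix \cite{P} through the point 1; compare the inside-outside duality of \cite{EP}, \cite{LV}. For contrasts of one sign it is the Morse index of a form of the type used in \cite{PS}, \cite{CGH}, \cite{Ve}.

To compute $\nu(k)$ we cut the space at $|x|=\ep k^{1/(\alpha-1)}$. In Section 4 we treat the inner region by a local trace formula, applied on all dyadic scales in the manner of Ivrii \cite{I}. In Section 5 we show that in the outer region a line $\ell$ contributes the integer part of $kX|m|(\ell)/4\pi$. The integer part produces $\zeta(\beta)$, as it does for fractal strings \cite{LP}. The role of $XV_\infty$ and of the exponent $n-1+\beta$ is known from the distribution of the eigenvalues of the scattering matrix {\it different from} 1; see \cite{BY}, \cite{BP} and especially \cite{GH2}.

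\section{Self-adjoint problem for $P-V$}

Let $\Hc_\pm=L^2(\la x\ra^{\pm\alpha}dx)$ and let $(\cdot,\cdot)$ be the pairing of $L^2(dx)$. We use the following properties of $R_0(\lambda)=(-\Delta-\lambda^2)^{-1}$ (see \cite{A}, \cite{Y}). For $k>0$ the operator $R_0(k):\Hc_+\to\Hc_-$ is compact and norm continuous in $k$. Its imaginary part maps $f$ to a constant multiple of $v_g$ with $g=\hat f(k\,\cdot)$. For $s>1/2$ and $|\gamma|\le1$,
\begin{equation}\label{agmon}
\|\la x\ra^{-s}\partial^\gamma R_0(\lambda)\la x\ra^{-s}\|\le C_s|\lambda|^{|\gamma|-1},\qquad\im\lambda\ge0,\ |\lambda|\ge1.
\end{equation}

Fix $k>0$. To treat both signs of the tail together, put
$$P=\sigma(-k^{-2}\Delta-1),\qquad G=\sigma k^2\re R_0(k),\qquad V=\sigma m.$$
The Helmholtz equation of the medium becomes $(P-V)w=0$. By the Sobolev trace theorem, $f\mapsto\hat f(k\,\cdot)$ maps $\Hc_+$ onto $H^{(\alpha-1)/2}(\SP)$. Let $\Fc\subset\Hc_+$ be the kernel of this map. By the closed range theorem the annihilator of $\Fc$ in $\Hc_-$ is
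$$\Vc=\{v_g:\ g\in H^{-(\alpha-1)/2}(\SP)\}.$$
We have $P\Vc=0$ and $PGf=f$. Introduce the Banach space
$$\Dc=\Vc\dotplus G\Fc,\qquad\|w\|_\Dc=\|w\|_{\Hc_-}+\|Pw\|_{\Hc_+}.$$
It is continuously embedded in $H^2_{\rm loc}$, and the $\Vc$-component of $w$ is $w-GPw$. If $u\in H^2$ has compact support, then $Pu\in\Fc$ and $u=GPu\in\Dc$.

Denote by $\Ac$ the convex set of real functions $V$ with $\la x\ra^\alpha V\in L^\infty$ and $\liminf_{|x|\to\infty}\la x\ra^\alpha V>0$. We say that $\rho\in\Ac$ is a {\it weight} if $\inf\la x\ra^\alpha\rho>0$.

\begin{lem}
Let $\rho$ be a weight and let $\la x\ra^\alpha V$ be real and bounded. The operator $H(\rho,V)=\rho^{-1}(P-V)$ with domain $\Dc$ is self-adjoint in $L^2(\rho\,dx)$. Its essential spectrum lies in $(-\infty,-\liminf_{|x|\to\infty}V/\rho]$.
\end{lem}

{\bf Proof.} The orthogonal complement of $\Vc$ in $L^2(\rho\,dx)$ is $\Vc^\perp=\rho^{-1}\Fc$. Let $\Pi$ be the orthogonal projection on $\Vc^\perp$ and let $\Pi'=I-\Pi$. The operator
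\begin{equation}\label{T}
T=\Pi G\rho:\ \Vc^\perp\to\Vc^\perp
\end{equation}
is compact and self-adjoint. It is injective because $PT\varphi=\rho\varphi$. Moreover $\Dc=\Vc\oplus{\rm Ran}\,T$ and $H(\rho,0)=0\oplus T^{-1}$. Hence $H=H(\rho,0)-M$, where $M=V/\rho\in L^\infty$, is self-adjoint.

Let $H'=(-\Pi'M\Pi')\oplus T^{-1}$. Then
$$(H-i)^{-1}-(H'-i)^{-1}=(H-i)^{-1}(\Pi M+\Pi'M\Pi)(H'-i)^{-1}.$$
This operator is compact, since $\Pi=TH(\rho,0)$ is compact on $\Dc$. So $H$ has the same essential spectrum as $-\Pi'M\Pi'$ acting in $\Vc$. If $c<\liminf M$, then $M\ge c-C\one_B$ for some ball $B$, and $\one_B\Pi'$ is compact by elliptic regularity. The assertion follows. \hfill\qed

\smallskip
In particular, $P-V:\Dc\to\Hc_+$ is a Fredholm operator for $V\in\Ac$. We denote by $d(V)$ the dimension of its kernel.

\begin{prop}
Let $V=\sigma m\in\Ac$. Suppose that outside a ball $m$ is smooth and satisfies the estimates in \eqref{H1}. Then $\ker F(k)\subset C^\infty(\SP)$, and the map $g\mapsto w$ given by \eqref{LS} is an isomorphism of $\ker F(k)$ onto $\{w\in\Dc:\ (P-V)w=0\}$.
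\end{prop}

{\bf Proof.} If $F(k)g=0$, then $Vw\in\Fc$. Therefore \eqref{LS} reads $w=v_g+G(Vw)$, so that $w\in\Dc$ and $(P-V)w=0$. Also $w$ determines $g$. Conversely, let $w\in\Dc$ and $Pw=Vw$. Then $Vw\in\Fc$, and \eqref{LS} holds with a distribution $g\in H^{-(\alpha-1)/2}(\SP)$. It remains to show that $g$ is smooth.

Choose a smooth weight $V_0$ which satisfies the estimates in \eqref{H1} and equals $V$ outside a ball. Let $\chi\in C_0^\infty$ equal 1 on a sufficiently large ball. Then $w_1=(1-\chi)w\in\Dc$ is smooth, its $\Vc$-component is $v_g$, and $(P-V_0)w_1\in C_0^\infty$. Since $P-V_0$ is Fredholm, for a large ball $B$ we have
\begin{equation}\label{apriori}
\|u\|_\Dc\le C\|(P-V_0)u\|_{\Hc_+}+C\|u\|_{L^2(B)},\qquad u\in\Dc.
\end{equation}
Let $Z=x_i\partial_j-x_j\partial_i$. The rotations $e^{tZ}$ commute with $P$ and $G$ and act isometrically in $\Dc$ and $\Hc_\pm$. Suppose that $u\in\Dc$ is smooth and that $f=(P-V_0)u$ satisfies $Zf\in\Hc_+$. With $Z_t=t^{-1}(e^{tZ}-I)$,
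$$(P-V_0)Z_tu=Z_tf+(Z_tV_0)\,e^{tZ}u.$$
The right hand side is bounded in $\Hc_+$, because $|Z_tV_0|\le C\la x\ra^{-\alpha}$. By \eqref{apriori}, $Z_tu$ is bounded in $\Dc$. Hence $Zu\in\Dc$, and its $\Vc$-component is obtained by applying $Z$ to that of $u$. Moreover $(P-V_0)Zu=Zf+(ZV_0)u$. By induction, $Z_1\cdots Z_lw_1\in\Dc$ for all such fields $Z_1,\dots,Z_l$. Thus $Z_1\cdots Z_lg\in H^{-(\alpha-1)/2}(\SP)$ for every $l$, and $g\in C^\infty$. \hfill\qed

\section{The index $\nu(V)$}

We equip $\Ac$ with the norm of operators from $\Dc$ to $\Hc_+$. For a weight $V$ we set
$$q_V(f)=\int V^{-1}|f|^2dx-(Gf,f),\qquad f\in\Fc.$$

\begin{prop}
There is an integer valued function $\nu=\nu_k$ on $\Ac$ with the following properties.

{\rm (a)} For $V$ close to $V_0$ we have $\nu(V_0)\le\nu(V)\le\nu(V_0)+d(V_0)$.

{\rm (b)} If $\rho$ is a weight, $\tau_0<\tau_1$ and $V+\tau_0\rho\in\Ac$, then
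$$\nu(V+\tau_1\rho)-\nu(V+\tau_0\rho)=\rank\one_{[\tau_0,\tau_1)}(H(\rho,V)).$$

{\rm (c)} If $V\le V'$, then $\nu(V)\le\nu(V')$.

{\rm (d)} If $V$ is a weight, $\nu(V)$ is the maximal dimension of a subspace of $\Fc$ on which $q_V$ is negative definite.

{\rm (e)} $\nu_k(V)=\nu_{kL}(V(L\,\cdot))$ for all $L>0$.
\end{prop}

{\bf Proof.} Give the set of weights the norm $\|\la x\ra^\alpha\rho\|_\infty$. Transferred to $L^2(dx)$, the resolvent of $H(\rho,V)$ at $i$ is $\rho^{1/2}(P-V-i\rho)^{-1}\rho^{1/2}$. It is norm continuous in $(\rho,V)$.

Given $(\rho_0,V_0)$, Lemma 1 provides $\eta>0$ such that $H(\rho_0,V_0)$ has no spectrum in $[-\eta,\eta]\setminus\{0\}$. Near $(\rho_0,V_0)$ the points $\pm\eta$ stay in the resolvent set and $\rank\one_{(-\eta,\eta)}(H(\rho,V))=d(V_0)$. In such a neighborhood consider the function
\begin{equation}\label{loc}
\rank\one_{(-\eta,0)}(H(\rho,V)).
\end{equation}
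The difference of two functions of this kind is locally constant where both are defined. The set of pairs $(\rho,V)$ is convex, hence simply connected. So there is an integer valued function $\nu$, unique up to a constant, which differs from each function \eqref{loc} by a locally constant one. For $V=V_0$ the function \eqref{loc} vanishes, since the kernel does not depend on $\rho$. Thus $\nu$ is independent of $\rho$. Properties (a) and (b) follow from the construction and from $H(\rho,V+\tau\rho)=H(\rho,V)-\tau$.

By (b), $\nu(V)=\nu(V-\tau\rho)$ for small $\tau>0$. If $V\le V'$, then $V'-V+\tau\rho$ is a weight, and (b) applied with this weight gives (c).

Let $V$, $V'$ be weights. The operators \eqref{T} are uniformly bounded for $\rho$ in the segment $[V,V']$, so for small $\tau>0$ we have $d(\tau\rho)=0$ on this segment. By (a), $\nu(\tau V)=\nu(\tau V')$, and this number does not depend on the small $\tau$. We normalize it to be 0. Then, by (b), $\nu(V)$ is the number of eigenvalues greater than 1 of the operator \eqref{T} with $\rho=V$. Since $q_V(V\varphi)$ is the form of $I-T$ evaluated at $\varphi$, we get (d). The whole construction commutes with dilations, which gives (e). \hfill\qed

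\begin{lem}
Let $V$ be as in Proposition $1$ and put $\nu(k)=\nu_k(V)$. For $0<k_1<k_2$,
\begin{equation}\label{count}
\sum_{k_1\le k\le k_2}\dim\ker F(k)\ge|\nu(k_2)-\nu(k_1)|.
\end{equation}
Under the assumptions of Theorem $2$ {\rm (i)} we also have
\begin{equation}\label{mono}
\nu(k_2)\ge\nu(k_1)+\dim\ker F(k_1).
\end{equation}
\end{lem}

{\bf Proof.} We have $\nu(k)=\nu_1(V_k)$ with $V_k=V(\cdot/k)$, so we may work at frequency 1. The path $k\mapsto V_k$ is continuous in $\Ac$. This is clear for the smooth part of $V$. The remaining part is bounded with compact support. It gives a strongly continuous family of operators in $L^2(B)$, where $B$ is a ball, and $\Dc\to L^2(B)$ is compact. By (a) and Proposition 1, $\nu(k)$ is locally constant away from the non-scattering wave numbers, and near such a number $k_0$ its values lie in an interval of length $\dim\ker F(k_0)$. This proves \eqref{count}.

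In the monotone case $V$ is a weight and $V_{k_2}\ge V_{k_1}$, with strict inequality for large $|x|$ by \eqref{H2}. Let $E$ be spanned by the eigenvectors with eigenvalues $\ge1$ of the operator \eqref{T} with $\rho=V_{k_1}$. Its dimension is the right hand side of \eqref{mono}. For $w\in E$ and $f=V_{k_1}w$ we have $q_{V_{k_2}}(f)\le q_{V_{k_1}}(f)\le0$. If both inequalities are equalities, then $w$ has compact support and $(P-V_{k_1})w=0$. The $\Vc$-component of $w$ is then zero, and $w=0$ by Proposition 1. Now (d) gives \eqref{mono}. \hfill\qed

\section{Semi-classical trace formula}

We start with a local statement, in which nothing is assumed about the operator outside a ball. Write $B_r=\{|y|<r\}$, and fix $0\le\phi\in C_0^\infty((-1,1))$ with $\int\phi=1$.

\begin{lem}
Let $b,c\in C^\infty(\overline{B_2})$ be positive. Let $A$ be a self-adjoint operator in $L^2(\R^n)$ whose domain contains $C_0^\infty(B_2)$ and which acts there as $\sigma b(-h^2\Delta-c)b$. Then for $\psi\in C_0^\infty(B_1)$, $0<h\le\mu\le1$ and every $N$,
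$$\Bigl|\mu^{-1}\tr\bigl(\psi\,\phi(A/\mu)\bigr)-\frac n2c_nh^{-n}\int\psi\,b^{-2}c^{n/2-1}dy\Bigr|\le C_Nh^{-n}\bigl(\mu+(h/\mu)^N\bigr).$$
The constant depends only on $N$, on lower bounds for $b,c$, and on bounds for finitely many derivatives of $b,c,\psi$.
\end{lem}

{\bf Proof.} Extend $b,c$ to positive smooth functions on $\R^n$ which are constant outside $B_3$. Let $A_0=\sigma b(-h^2\Delta-c)b$ on $\R^n$, with principal symbol $a_0=\sigma b^2(|\xi|^2-c)$. Take a real $q\in C_0^\infty(\R^n\setminus\{0\})$ with $q(\xi)=1$ near $\{a_0=0\}$, and a real $\psi_1\in C_0^\infty(B_{3/2})$ equal to 1 on $B_1$. Set $Q_1=\psi q(hD)$ and $Q_2=\psi_1q(hD)$.

The operator $A_0$ is elliptic on the microsupport of $\psi-Q_1Q_2^*$. A parametrix gives $\psi-Q_1Q_2^*=A_0^nE+\Oc(h^\infty)$ in trace norm. Here $E$ has order $-2n$, trace norm $\Oc(h^{-n})$, and kernel compactly supported in $B_2\times B_2$. We have $A_0^nE=A^nE$ and $\|\phi(A/\mu)A^n\|\le C\mu^n$. Hence $\psi$ may be replaced by $Q_1Q_2^*$ with an error $\Oc(\mu h^{-n})$.

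Introduce the measures $M_{ij}(I)=\tr(Q_j^*\one_I(A)Q_i)$. For $|t|\le t_1$, with $t_1$ small, Egorov's theorem shows that $e^{-itA_0/h}Q_i$ is $\Oc(h^\infty)$ outside $B_{7/4}$. Multiplying by a cut-off supported in $B_2$ and applying Duhamel's formula, we obtain $e^{-itA/h}Q_i=e^{-itA_0/h}Q_i+\Oc(h^\infty)$ in Hilbert--Schmidt norm. For an even $\vartheta\in C_0^\infty((-t_1,t_1))$ put $\vartheta_h(\lambda)=(2\pi h)^{-1}\int e^{it\lambda/h}\vartheta(t)dt$. The standard trace formula for $A_0$ then gives, uniformly in $\lambda\in\R$,
\begin{equation}\label{std}
(\vartheta_h*M_{ij})(\lambda)=(2\pi h)^{-n}\bigl(\vartheta(0)D_{ij}(\lambda)+\Oc(h)\bigr).
\end{equation}
Here $D_{ij}(\lambda)=\iint q_i\bar q_j\,\delta(\lambda-a_0)\,dyd\xi$, where $q_i$ is the symbol of $Q_i$. This formula follows from the WKB construction for short times and stationary phase (see \cite[Chapters 10 and 12]{DS}). It applies, with $D_{ij}\in C_0^\infty$ and with the stated uniformity, because $\partial_\xi a_0\ne0$ on the support of $q$.

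Choosing $\vartheta$ with $\vartheta_h\ge0$ and $\vartheta_h(0)>0$, we get $M_{ii}([\lambda,\lambda+h])\le Ch^{1-n}$. By the Cauchy--Schwarz inequality the same bound holds for $|M_{12}|$. Next choose $\vartheta=1$ near 0 and put $\phi_\mu=\mu^{-1}\phi(\cdot/\mu)$. Taking Fourier transforms we see that
$$|(\phi_\mu-\vartheta_h*\phi_\mu)(\lambda)|\le C_N(h/\mu)^N\mu^{-1}\la\lambda/\mu\ra^{-2}.$$
Together with \eqref{std}, these bounds yield
$$\int\phi_\mu\,dM_{12}=(2\pi h)^{-n}\bigl(D_{12}(0)+\Oc(\mu+(h/\mu)^N)\bigr).$$
Finally, $D_{12}(0)=\frac n2\omega_n\int\psi b^{-2}c^{n/2-1}dy$. \hfill\qed

\smallskip
Now assume \eqref{H1}, \eqref{H2} and let $V=\sigma m$. Fix $\delta=\frac12\min(1,\alpha-1)$ and $\theta\in C_0^\infty(B_2;[0,1])$ equal to 1 on $B_1$. For small $\ep>0$ and $k\ge k(\ep)$ set
$$L=k^{1/(\alpha-1)},\qquad R=\ep L,\qquad\kappa=kL=L^\alpha.$$
Notice that $\kappa^{n-1}=k^nL^{n-\alpha}=k^{n-1+\beta}$. We will use the weight
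$$\rho(x)=L^{1+\delta-\alpha}\bigl(\theta(x/4R)\la x\ra^{-1-\delta}+\la x\ra^{-\alpha}\bigr)$$
and the following functions, in which the core of the medium has been removed:
$$V^0=\theta(x/R)R^{-\alpha}+(1-\theta(x/R))V,\qquad V^\pm=V^0\pm2(1-\theta(x/R))\rho.$$
The functions $\rho$, $V^0$, $V^\pm$ satisfy the derivative estimates in \eqref{H1} uniformly in $k$ and $\ep$. Put
$$J(k)=\sigma c_nk^n\int\bigl((1+\sigma V)^{n/2}-(1+\sigma V^0)^{n/2}\bigr)dx.$$

\begin{prop}
There is a constant $C$, independent of $\ep$, such that for $k\ge k(\ep)$
$$\nu_k(V^-)-C\ep^{n-1-\delta}\kappa^{n-1}\le\nu_k(V)-J(k)\le\nu_k(V^+)+C\ep^{n-1-\delta}\kappa^{n-1}.$$
\end{prop}

{\bf Proof.} For each choice of the sign put
$$U_0=V^\pm\mp\rho,\qquad U_1=V\pm\rho,\qquad U_s=U_0+s(U_1-U_0),\quad0\le s\le1.$$
Then $U_1=U_0$ for $|x|\ge2R$. For large $k$ we have $1+\sigma U_s\ge c>0$ and $\liminf_{|x|\to\infty}U_s/\rho>2$. Define
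$$\Phi(s)=\int\nu_k(U_s+\tau\rho)\phi(\tau)d\tau.$$
By Proposition 2 (c),
\begin{equation}\label{sandwich}
\pm\bigl(\nu_k(V)-\nu_k(V^\pm)\bigr)\le\pm\bigl(\Phi(1)-\Phi(0)\bigr).
\end{equation}
The spectrum of $H_s=H(\rho,U_s)$ in $(-2,\infty)$ consists of discrete eigenvalues $\lambda_j(s)$. Locally in $s$ choose $\tau_0\in(-2,-1)$ outside the spectrum. By Proposition 2 (a), (b), $\Phi(s)$ equals $\sum_{\lambda_j>\tau_0}\int_{\lambda_j}^\infty\phi$ up to a constant. Analytic perturbation theory gives
\begin{equation}\label{Phi}
\Phi'(s)=\tr\bigl(\rho^{-1}(U_1-U_0)\,\phi(H_s)\bigr).
\end{equation}

Cover $\{|x|\le2R\}$ by balls with centers $x_j$, $|x_j|\le2R$, and radii $r_j=\la x_j\ra/4$, with a bounded number of balls on each dyadic scale. Let $\chi_j$ be a subordinate partition of unity on this set, with $|\partial^\gamma\chi_j|\le C_\gamma r_j^{-|\gamma|}$. The doubled balls lie in $\{|x|\le4R\}$. For fixed $j$ write $x=x_j+r_jy$ and apply Lemma 3 with
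$$h=(kr_j)^{-1},\qquad\mu=\rho(x_j),\qquad A=\mu\rho^{1/2}H_s\rho^{-1/2},$$
$$b^2=\mu/\rho,\qquad c=1+\sigma U_s,\qquad\psi=r_j^\alpha\chi_j(U_1-U_0)b^2.$$
These functions of $y$ satisfy uniform bounds. The ratio $\mu/h$ is comparable to $(L/r_j)^\delta$, so $h\le\mu\le1$ for small $\ep$ and large $k$. Therefore the contribution of $\chi_j$ to \eqref{Phi} is
$$\frac n2c_nk^n\int\chi_j(U_1-U_0)(1+\sigma U_s)^{n/2-1}dx,$$
with an error bounded by
$$Cr_j^{-\alpha}h^{-n}\bigl(\mu+(h/\mu)^N\bigr)\le C(kr_j)^{n-1}\bigl((L/r_j)^\delta+(L/r_j)^{\alpha-1-N\delta}\bigr).$$
Take $N\delta\ge\alpha-1$. Since $\delta<n-1$, the sum of the errors is at most $Ck^{n-1}L^\delta R^{n-1-\delta}=C\ep^{n-1-\delta}\kappa^{n-1}$. Integrating in $s$, we find
$$\Phi(1)-\Phi(0)=\sigma c_nk^n\int_{|x|\le2R}\bigl((1+\sigma U_1)^{n/2}-(1+\sigma U_0)^{n/2}\bigr)dx+\Oc(\ep^{n-1-\delta}\kappa^{n-1}).$$
Replacing $U_1,U_0$ by $V,V^0$ costs at most $Ck^n\int_{|x|\le2R}\rho\,dx\le C\ep^{n-1-\delta}\kappa^{n-1}$. The result follows from \eqref{sandwich}. \hfill\qed

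\section{The contribution of the tail}

After the change of variables $x=Ly$, the frequency becomes $\kappa$ and the functions $V^\pm$ have size $1/\kappa$. In this section we compute the index in this regime.

\begin{prop}
Let $W$ be a smooth weight and let $W_\kappa/W\to1$ uniformly on $\R^n$ as $\kappa\to\infty$. Then every limit point of $(2\pi/\kappa)^{n-1}\nu_\kappa(W_\kappa/\kappa)$ lies between
$$\int\#\{j\ge1:\ 4\pi j<XW(\ell)\}\,d\ell\quad\text{and}\quad\int\#\{j\ge1:\ 4\pi j\le XW(\ell)\}\,d\ell.$$
\end{prop}

We need a limit theorem of Szeg\H o type. Consider operators of two kinds: the multiplications by $\chi\in C_0^\infty(\R^n)$, and the Fourier multipliers $\Psi(|D|-\kappa,D/|D|)$ with $\Psi\in C_0^\infty(\R\times\SP)$. We call $S_\kappa$ {\it admissible} if it is a finite sum of products of such operators, each product containing both kinds. Its {\it symbol} $S(\ell)$ is the operator in $L^2(\R_s)$ obtained by replacing the factors by $\chi(p+s\omega)$ and $\Psi(D_s,\omega)$. It vanishes for large $|p|$. We write $n_+(\lambda;S)$ for the number of eigenvalues of $S$ greater than $\lambda$.

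\begin{lem}
Let $S_\kappa$ be admissible, with $S_\kappa$ and $S(\ell)$ self-adjoint, and let $0<\lambda'<\lambda$. Then every limit point of $(2\pi/\kappa)^{n-1}n_+(\lambda;S_\kappa)$ lies between $\int n_+(\lambda;S(\ell))d\ell$ and $\int n_+(\lambda';S(\ell))d\ell$.
\end{lem}

{\bf Proof.} We first show that for every admissible operator
\begin{equation}\label{szego}
(2\pi/\kappa)^{n-1}\tr S_\kappa\to\int\tr S(\ell)\,d\ell.
\end{equation}
By cyclicity it is enough to consider $\chi_1\Psi_1\cdots\chi_l\Psi_l$. Its trace is
$$(2\pi)^{-nl}\int\prod_{j=1}^l\hat\chi_j(\xi_{j-1}-\xi_j)\,\Psi_j\bigl(|\xi_j|-\kappa,\xi_j/|\xi_j|\bigr)\,d\xi_1\cdots d\xi_l,\qquad\xi_0=\xi_l.$$
Substitute $\xi_l=(\kappa+E)\omega$ and $\xi_j=\xi_l+z_j$, where $z_0=z_l=0$. By dominated convergence, the trace divided by $\kappa^{n-1}$ tends to
$$(2\pi)^{-nl}\int\prod_{j=1}^l\hat\chi_j(z_{j-1}-z_j)\,\Psi_j(E+\omega\cdot z_j,\omega)\,dz_1\cdots dz_{l-1}\,dE\,d\omega.$$
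Integrate over the components of the $z_j$ orthogonal to $\omega$. By Fourier inversion we get the factor $(2\pi)^{(n-1)(l-1)}$ and an integral over $p\in\omega^\perp$, in which $\hat\chi_j$ is replaced by the Fourier transform of $s\mapsto\chi_j(p+s\omega)$. This gives \eqref{szego}.

Apply \eqref{szego} to the powers of $S_\kappa$. If $\lambda_j$ are the eigenvalues of $S_\kappa$, the positive measures $(2\pi/\kappa)^{n-1}\sum\lambda_j^2\delta_{\lambda_j}$ have uniformly bounded supports, and all their moments converge. So they converge weakly to the integral over $\ell$ of the corresponding measures for $S(\ell)$. The lemma follows. \hfill\qed

\smallskip
{\bf Proof of Proposition 4.} Comparing $W_\kappa$ with $(1\pm\eta)W$ and letting $\eta\to0$, we may assume $W_\kappa=W$. Here we use that $XW$ is bounded and tends to 0 as $|p|\to\infty$. By Proposition 2 (d), $\nu=\nu_\kappa(W/\kappa)$ is the negative index of
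$$q(f)=\int W^{-1}|f|^2dx-\sigma\kappa\,(\re R_0(\kappa)f,f),\qquad f\in\Fc.$$
On a line $\ell$ we will use the variable
$$y=\frac12\int_{-\infty}^sW(p+s'\omega)ds'\in(0,y_\ell),\qquad y_\ell=\frac12XW(\ell).$$

{\it Lower bound.} Let $\chi\in C_0^\infty(\R^n)$, $\Psi\in C_0^\infty(\R)$, $Y=\chi\Psi(|D|-\kappa)$ and $P_1=\sigma\kappa^{-1}(-\Delta-\kappa^2)$. Commuting $P_1$ with $\chi$, we get $P_1Y=Y_1+\Oc(\kappa^{-1})$ in norm, where
$$Y_1=2\sigma\bigl(\chi\,(|D|-\kappa)-i\nabla\chi\cdot D/|D|\bigr)\Psi(|D|-\kappa).$$
The ranges of $P_1Y$ and $Y_1$ consist of functions supported in ${\rm supp}\,\chi$. The symbol of $Y_1$ is $2\sigma D_s\chi\Psi(D_s)$, and the operator $S_\kappa=\re(Y^*Y_1)-Y_1^*W^{-1}Y_1$ is admissible. For $\varphi\in L^2$ we have $Y\varphi\in C_0^\infty$. Hence $P_1Y\varphi\in\Fc$ and
$$q(P_1Y\varphi)=-(S_\kappa\varphi,\varphi)+\Oc(\kappa^{-1})\|\varphi\|^2.$$
So $\nu\ge n_+(\lambda;S_\kappa)$ for fixed $\lambda>0$ and large $\kappa$. Applying Lemma 4 and letting $\lambda\to0$, we obtain
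\begin{equation}\label{low}
\liminf\,(2\pi/\kappa)^{n-1}\nu\ge\int n_+(0;S(\ell))\,d\ell.
\end{equation}
The form of $S(\ell)$ is $-q_\ell(\chi\Psi(D_s)\varphi)$, where
$$q_\ell(u)=\int\bigl(4W^{-1}|D_su|^2-2\sigma\bar uD_su\bigr)ds=2\int_0^{y_\ell}\Bigl(\bigl|(D_y-\tfrac\sigma2)u\bigr|^2-\tfrac14|u|^2\Bigr)dy.$$
The negative index of $q_\ell$ on $C_0^\infty(\R)$ is the number of $j\ge1$ with $\pi j/y_\ell<1/2$, that is, with $4\pi j<XW(\ell)$. Let $\Psi\to1$ and then $\chi\to1$ through sequences of cut-off functions. If $u\in C_0^\infty(\R)$ and $\chi=1$ on its support, then $\chi\Psi(D_s)u\to u$ in $H^1$ as $\Psi\to1$, with supports in a fixed compact set. Thus Fatou's lemma, applied twice in \eqref{low}, gives the lower bound.

\smallskip
{\it Upper bound.} Fix a small $\eta>0$, let $t=\cot(\eta/2)$ and put
$$K_\kappa=\kappa W^{1/2}\bigl(\sigma\re R_0(\kappa)-t\im R_0(\kappa)\bigr)W^{1/2}.$$
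Since $\im R_0(\kappa)$ vanishes on $\Fc$, we have $\nu\le n_+(1;K_\kappa)$. Let $K(\ell)$ be defined by the same formula on $\ell$, with $\kappa R_0(\kappa)$ replaced by the operator with kernel $\frac i2\one_{s>s'}$. We claim that there is an admissible $S_\kappa$, self-adjoint together with its symbol, such that
\begin{equation}\label{approx}
\|K_\kappa-S_\kappa\|\le\eta\ \text{ for large }\kappa,\qquad\|K(\ell)-S(\ell)\|\le\eta\ \text{ for all }\ell.
\end{equation}

First take $1/2<s_0<\alpha/2$ and a real $\chi\in C_0^\infty$ such that $\sup\la x\ra^{s_0}|W^{1/2}-\chi|$ is small. By \eqref{agmon} we may replace $W^{1/2}$ by $\chi$ in $K_\kappa$. The same is true in $K(\ell)$, uniformly in $\ell$, as one sees by estimating the Hilbert--Schmidt norm. Next, the homogeneity of the kernel of $R_0(\lambda)$ gives
$$\lambda\partial_\lambda R_0=(n-2)R_0+\sum_j[x_j,\partial_jR_0].$$
By \eqref{agmon} it follows that $\kappa\|\chi(R_0(\kappa)-R_0(\kappa+i\tau))\chi\|\le C_\chi\tau$ for $\tau>0$. Moreover, with $E=|\xi|-\kappa$,
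$$\Bigl|\frac\kappa{|\xi|^2-(\kappa+i\tau)^2}-\frac1{2(E-i\tau)}\Bigr|\le\frac1{2\kappa}.$$
On the line, $\frac12(D_s-i\tau)^{-1}$ has the kernel $\frac i2e^{-\tau(s-s')}\one_{s>s'}$, which differs from $\frac i2\one_{s>s'}$ by $\Oc(\tau)$ on the support of $\chi$. It remains to fix a small $\tau$ and to approximate $\frac12(E-i\tau)^{-1}$ uniformly by $\Psi\in C_0^\infty(\R)$. Then $S_\kappa=\chi\,(\sigma\re\Psi-t\im\Psi)(|D|-\kappa)\,\chi$ satisfies \eqref{approx}.

In the variable $y$, $K(\ell)$ is the operator in $L^2(0,y_\ell)$ with kernel $\frac12(i\sigma\sgn(y-y')-t)$. An eigenfunction with eigenvalue $\lambda\ne0$ satisfies
$$\lambda u'=i\sigma u,\qquad u(y_\ell)=\frac{t-i\sigma}{t+i\sigma}\,u(0)=e^{-i\sigma\eta}u(0).$$
So the non-zero eigenvalues are simple and have the form $y_\ell/(2\pi j-\eta)$, $j\in{\mathbb Z}$. From \eqref{approx} and Lemma 4 we get
$$\limsup\,(2\pi/\kappa)^{n-1}\nu\le\int n_+(1-3\eta;K(\ell))\,d\ell\le\int\#\{j\ge1:\ (1-3\eta)(2\pi j-\eta)<y_\ell\}\,d\ell.$$
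Letting $\eta\to0$, we complete the proof. \hfill\qed

\section{Proof of Theorems 1, 2 and 3}

{\bf Proof of Theorem 1.} The first assertion follows from Lemma 1 and Proposition 1. In view of \eqref{count}, it suffices to prove that
\begin{equation}\label{nu}
\nu(k)=\Lambda(k)+o(e(k)),\qquad k\to\infty.
\end{equation}
We use the notation of Section 4. By Proposition 2 (e), $\nu_k(V^\pm)=\nu_\kappa(W_\kappa^\pm/\kappa)$, where $W_\kappa^\pm(y)=L^\alpha V^\pm(Ly)$. Set
$$W^0=\theta(y/\ep)\ep^{-\alpha}+(1-\theta(y/\ep))V_\infty,\qquad W^\pm=W^0\pm2(1-\theta(y/\ep))\,\theta(y/4\ep)|y|^{-1-\delta}.$$
Since $1+\delta<\alpha$, these are smooth weights for small $\ep$. By \eqref{H2}, $W_\kappa^\pm/W^\pm\to1$ uniformly.

For $|p|\ge8\ep$ we have $XW^\pm=XW^0=XV_\infty$. The last function is homogeneous of degree $1-\alpha$ in $p$, so
\begin{equation}\label{distr}
(2\pi)^{1-n}\,{\rm meas}\,\{\ell:\ XV_\infty(\ell)>4\pi t\}=C_1t^{-\beta},\qquad t>0.
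\end{equation}
In particular its level sets have measure zero. For $|p|<8\ep$ we have $XW^\pm=XW^0+\Oc(\ep^{-\delta})$. Hence Propositions 3 and 4 give, for $k\ge k(\ep)$,
\begin{equation}\label{key}
\nu(k)=J(k)+\kappa^{n-1}\bigl(I_\ep+\Oc(\ep^{n-1-\delta})\bigr),\qquad I_\ep=(2\pi)^{1-n}\int\Bigl\lfloor\frac{XW^0}{4\pi}\Bigr\rfloor d\ell.
\end{equation}

Let first $\alpha>n$, so that $0<\beta<1$. Since $V^0\to0$ uniformly,
$$J(k)=\sigma C_0k^n-\frac n2c_n\kappa^{n-1}\Bigl(\int W^0dy+o(1)\Bigr).$$
By Fubini's theorem $\int XW^0d\ell=n\omega_n\int W^0dy$, and therefore
$$\frac n2c_n\int W^0dy=(2\pi)^{1-n}\int\frac{XW^0}{4\pi}\,d\ell.$$
Writing $\{t\}=t-\lfloor t\rfloor$, we obtain
$$\nu(k)=\sigma C_0k^n-\kappa^{n-1}\Bigl((2\pi)^{1-n}\int\Bigl\{\frac{XW^0}{4\pi}\Bigr\}d\ell+\Oc(\ep^{n-1-\delta})\Bigr).$$
In this integral $W^0$ may be replaced by $V_\infty$ with an error $\Oc(\ep^{n-1})$. By \eqref{distr} and the classical formula \cite[(2.1.5)]{T},
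$$(2\pi)^{1-n}\int\Bigl\{\frac{XV_\infty}{4\pi}\Bigr\}d\ell=C_1\beta\int_0^\infty\{t\}\,t^{-\beta-1}dt=-C_1\zeta(\beta).$$
Since $\ep$ is arbitrary, \eqref{nu} follows.

Next let $\alpha<n$, so that $\beta>1$. Then $|J(k)|\le Ck^nR^{n-\alpha}=C\ep^{n-\alpha}\kappa^{n-1}$. The lines with $|p|<2\ep$ contribute $\Oc(\ep^{n-\alpha})$ to $I_\ep$. So \eqref{distr} gives $I_\ep\to C_1\sum_{j\ge1}j^{-\beta}$ as $\ep\to0$, and \eqref{nu} follows from \eqref{key}.

Finally let $\alpha=n$ and fix $\ep$. Then $\kappa^{n-1}=k^n$, and \eqref{key} yields
$$\nu(k)=\frac n2c_nk^n\int_{|x|\le R}V\,dx+\Oc(k^n).$$
As $\log R=\frac1{n-1}\log k+\Oc(1)$, we get \eqref{nu} again. \hfill\qed

\medskip
{\bf Proof of Theorem 2.} In case (i), \eqref{mono} shows that $\sum_{k_1\le k<k_2}\dim\ker F(k)\le\nu(k_2)-\nu(k_1)$. So there are no accumulation points, and
$$\nu(r)-\nu(1)\le N(r)\le\nu(r+1)-\nu(1).$$
The assertion follows from \eqref{nu}.

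To prove (ii), take $\rho=\la x\ra^{-\alpha}$ and let $H_k$ be the operator $H(\rho,V)$ at frequency $k$. For the contrast $m+\sigma t\rho$, $\dim\ker F(k)$ is the multiplicity of $t$ as an eigenvalue of $H_k$. After the dilation to frequency 1 and the transfer to $L^2(dx)$, the resolvent of $H_k$ is a $C^1$ function of $k$ in norm. So, locally in $k$, the eigenvalues near $[0,t_0]$ are finitely many Lipschitz functions $\tau_j(k)$. By first order perturbation theory \cite{K2}, for almost every $k$ there are eigenfunctions $w_j$ of $H_k$, orthonormal in $L^2(\rho\,dx)$, such that
$$k\tau_j'(k)=\int x\cdot\nabla(V+\tau_j\rho)\,|w_j|^2dx.$$
By \eqref{H1} and \eqref{H2}, $R^\alpha V(Ry)\to V_\infty(y)$ in $C^1$ near $|y|=1$ as $R\to\infty$. Hence $x\cdot\nabla V<0$ outside a ball. Thus there is $0\le\psi\in C_0^\infty$ such that
$$\sum_{0\le\tau_j\le t_0}k\max(\tau_j'(k),0)\le\tr\bigl(\psi\one_{[0,t_0]}(H_k)\bigr)\le Ck^n,\qquad k\ge1.$$
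For the last inequality we use the elliptic parametrix $\psi=(H_k-i)^nE+\Oc(k^{-\infty})$, where $E$ has trace norm $\Oc(k^n)$, as in Lemma 3.

By the area formula, for almost every $t$ the equations $\tau_j(k)=t$ have finitely many solutions on each interval $[1,r]$, and at each of them $\tau_j'(k)$ exists and is not zero. Let $N_\pm(r;t)$ count the solutions with $\pm\tau_j'(k)>0$. The same formula gives
$$\int_0^{t_0}N_+(r;t)\,dt\le C\int_1^rk^{n-1}dk\le Cr^n.$$
So $\sum_{l\ge1}l^{-2}2^{-nl}N_+(2^l;t)<\infty$ for almost every $t$, and for such $t$ we have $N_+(r;t)=\Oc(r^n\log^2r)$. If $r$ is not a non-scattering wave number, the construction \eqref{loc} of the index shows that $N_--N_+=\nu_r(V+t\rho)+\Oc(1)$. Consequently
$$N(r)=N_-+N_+=|\nu_r(V+t\rho)|+\Oc(r^n\log^2r).$$
We conclude by \eqref{nu} and the monotonicity of $N(r)$. \hfill\qed

\medskip
{\bf Proof of Theorem 3.} (i) There are $m^\pm\in C_0^\infty$ with $m^-\le m\le m^+$ almost everywhere, $1+m^\pm+\sigma t\la x\ra^{-\alpha}>0$, and $\int(m^+-m^-)dx$ arbitrarily small. By Proposition 2 (c) and \eqref{nu}, $k^{-n}\nu_k(\sigma m_t)\to\sigma C_0(m_t)$. Now apply \eqref{count}.

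(ii) The function $V_t=|m_t|$ is a weight. By Rellich's theorem and unique continuation, the elements of $\Fc$ which vanish outside $\Omega$ are exactly the functions $f=Pu$, $u\in H_0^2(\Omega)$. For these, \eqref{iteform} equals $k^4q_{|m|}(f)$. Since $q_{V_t}(f)\le q_{|m|}(f)$, we have $\nu_k(V_t)\ge\nu_\Omega(k)$.

Suppose that $\nu_k(V_t)\ge l$ along a sequence $t\to0$. Choose $f_1^t,\dots,f_l^t\in\Fc$, orthonormal in $L^2(V_t^{-1}dx)$, on whose span $q_{V_t}$ is negative. They are bounded in $\Hc_+$ and tend to 0 outside $\Omega$. Let $f_j$ be weak limits along a subsequence. Since $G$ is compact, for $f=\sum z_jf_j$ we get
$$(Gf,f)\ge|z|^2\ge\int_\Omega|m|^{-1}|f|^2dx.$$
Thus the $f_j$ are linearly independent and $q_{|m|}\le0$ on their span. If $k^2$ is not an ITE, this form is non-degenerate, and so $l\le\nu_\Omega(k)$. Therefore $\nu_{k_j}(V_t)=\nu_\Omega(k_j)$, $j=1,2$, for small $t$, and \eqref{count} gives the first assertion.

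For the second, suppose that $k_t\to k>0$ are non-scattering wave numbers for $m_t$ along a sequence $t\to0$. Let $w_t$ be corresponding total fields with $\int V_t|w_t|^2dx=1$, and put $f_t=V_tw_t$. At frequency $k_t$ we have $f_t\in\Fc$, $(Gf_t,f_t)=1$ and $(V_t^{-1}f_t,Pu)=(f_t,u)$ for all $u\in H_0^2(\Omega)$. A weak limit $f$ of $f_t$ vanishes outside $\Omega$ and satisfies the same relations at frequency $k$, with $V_t$ replaced by $|m|$. Hence $f\ne0$, the form \eqref{iteform} is degenerate, and $k^2$ is an ITE. \hfill\qed

\end{document}
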